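# Smooth Calabi–Yau and pre-Calabi–Yau structures over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, smooth Calabi–Yau structures are known to be equivalent to nondegenerate pre-Calabi–Yau structures. We prove this equivalence of spaces over every commutative ring, with the cyclic symmetry of a pre-Calabi–Yau structure imposed up to coherent homotopy. We also show that strict symmetry cannot be required outside characteristic zero.

## 1. Introduction

Let $k$ be a commutative ring. We allow $k$ to be graded in even degrees, which covers the $\mathbb Z/2$-graded theory. Let $A$ be a small dg category over $k$ with cofibrant morphism complexes. This condition is automatic over a field and can always be arranged up to quasi-isomorphism.

Gradings are homological, $[n]$ raises degrees by $n$, and Koszul signs are suppressed. For a complex $K$, we write $|K|$ for the Dold–Kan space of $\tau_{\ge0}K$. The circle group is $\mathbb T$. Limits and fibres are homotopy limits and homotopy fibres.

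Let $R\to A$ be the bar resolution, and put
$$A^!=\operatorname{Hom}_{A^e}(R,A^e),\qquad HH(A)=A\otimes_{A^e}R .$$
The negative cyclic complex is $CC^-(A)\simeq HH(A)^{h\mathbb T}$ [Hoy]. A $d$-cycle $\lambda_0\in HH(A)$ gives, by contraction, a bimodule map $\lambda_0^\sharp:A^![d]\to A$.

Suppose $A$ is *smooth*, that is, perfect as a bimodule. The space $\mathrm{CY}_d(A)\subset|CC^-(A)[-d]|$ of smooth Calabi–Yau structures consists of those $\lambda=\lambda_0+\lambda_1u+\cdots$ for which $\lambda_0^\sharp$ is a quasi-isomorphism.

A pre-Calabi–Yau structure in the sense of [KTV1] is a sequence of higher Hochschild cochains $m_{(\ell)}$, $\ell\ge2$. The cochain $m_{(\ell)}$ has $\ell$ outputs and is $\mathbb Z/\ell$-invariant, and $m=\mu+\sum m_{(\ell)}$ satisfies $m\circ m=0$, where $\mu$ is the dg structure. We call such structures *strict*. The term $m_{(2)}$ is a bimodule map $R\to A^![d]$, and $m$ is *nondegenerate* if this map is a quasi-isomorphism.

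### Previous results

- Yeung [Y, first version] proved by obstruction theory that Calabi–Yau structures correspond to nondegenerate pre-Calabi–Yau structures.
- Pridham [P] proved an equivalence between the spaces of shifted bisymplectic and nondegenerate double Poisson structures. He also identified Calabi–Yau and pre-Calabi–Yau structures on dg algebras with structures of these kinds.
- Kontsevich, Takeda and Vlassopoulos [KTV2] constructed an explicit noncommutative Legendre transform. Their main theorem is a weak equivalence between the spaces with fixed $\lambda_0$ and fixed $m_{(2)}$, together with a bijection on $\pi_0$ of the full spaces.

All of these assume $\mathbb Q\subset k$, as do later applications such as [ET]. I know of no version in positive or mixed characteristic.

The assumption is essential to those proofs, which match $m_{(\ell)}$ with $\lambda_{\ell-2}$ one step at a time. Integrally, the choices for $m_{(\ell)}$ involve the group cohomology of $\mathbb Z/\ell$, while the choices for $\lambda_{\ell-2}$ do not.

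### New results

We define $\mathrm{preCY}_d(A)$ as the derived mapping space out of the dioperad governing pre-Calabi–Yau structures (Definition 2.1). Concretely, this replaces $\mathbb Z/\ell$-invariants by homotopy invariants. If $\mathbb Q\subset k$, it is the Maurer–Cartan space of [KTV2] (Proposition 2.2). The superscript "nd" selects the nondegenerate components.

**Theorem A.** *Let $A$ be smooth over any commutative ring $k$, and let $d\in\mathbb Z$. There is a weak equivalence $\mathcal L$ that fits into a homotopy commutative square*
$$\begin{array}{ccc}
\mathrm{preCY}_d(A)^{\rm nd}&\xrightarrow[\ \simeq\ ]{\mathcal L}&\mathrm{CY}_d(A)\\
\downarrow{\scriptstyle m_{(2)}}&&\downarrow{\scriptstyle\lambda_0^\sharp}\\
\mathrm{Iso}(A,A^![d])&\xrightarrow[\ \simeq\ ]{\text{inverse}}&\mathrm{Iso}(A^![d],A),
\end{array}$$
*where $\mathrm{Iso}$ denotes the space of equivalences of bimodules.*

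Strict structures do not suffice.

**Theorem B.**

1. *Let $k$ be ungraded, $A=k[x^{\pm1}]$, $d=1$ and $\lambda_0=x^{-1}[x]$. If there is a strict pre-Calabi–Yau structure with $m_{(2)}$ inverse to $\lambda_0^\sharp$, then $2$ is invertible in $k$.*
2. *Let $p$ be any prime, $A=k=\mathbb F_p[v^{\pm1}]$ with $|v|=2$, and $d=0$. Then $\pi_0\mathrm{CY}_0(A)$ is uncountable. At most $p^p$ of its elements are images under $\mathcal L$ of strict structures given by normalized cochains, the convention of [KTV2].*

**Corollary C.**

1. *For a closed connected oriented $d$-manifold $M$, the orientation determines, up to homotopy, a nondegenerate $d$-pre-Calabi–Yau structure on $C_*(\Omega M;\mathbb Z)$.*
2. *If $A$ is smooth and $HH^i(A)=0$ for $i<0$, every equivalence $A\simeq A^![d]$ extends to a pre-Calabi–Yau structure, uniquely up to contractible choice.*
3. *If $n\geq 2$ and $n!$ is invertible in $k$, every smooth Calabi–Yau structure gives strictly invariant $m_{(2)},\dots,m_{(n)}$, with $m_{(2)}$ inverse to $\lambda_0^\sharp$, solving the equations with at most $n$ outputs.*

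The proof does not use the characteristic zero results. We do not compare $\mathcal L$ with the chain-level formula of [KTV2].

### Method

In §3 we split a pre-Calabi–Yau structure into a map of nonsymmetric operads and a map of modules. This adapts to dioperads the description of cyclic operads through modules due to Willwacher [W] and to Barkan and Steinebrunner (see [S, §4]). In §4 we show that a nondegenerate operad map is determined by $m_{(2)}$. In §§5–6 we identify the module map with a negative cyclic cycle, using a version of the tube quivers of [KTV2].

## 2. Pre-Calabi–Yau structures over a ring

### 2.1. Planar dioperads

A *profile* $c$ is a finite cyclically ordered set of legs, each coloured $\mathsf i$ (input) or $\mathsf o$ (output), with $\ell(c)\ge1$ outputs. Its *weight* is $\ell(c)-1$. Its *corners* are the gaps between consecutive legs, and its *angles* are the stretches between consecutive outputs. Profiles have at least two legs unless stated otherwise.

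A *planar dioperad* $\mathcal Q$ consists of complexes of abelian groups $\mathcal Q(c)$, functorial in isomorphisms of profiles, with associative composition along directed planar trees and an identity in $\mathcal Q(\mathsf{oi})$. Weight is additive under composition.

Let $\mathcal V$ be the planar dioperad with $\mathcal V(c)=\mathbb Z$ for all $c$, with composition given by multiplication. Its weight zero part $\mathcal V_0$ is the nonunital associative operad. Call $\mathcal Q$ *reduced* if its weight zero part is $\mathcal V_0$. Maps of reduced objects are the identity in weight zero.

The endomorphism dioperad of $A$ in dimension $d$ is
$$\mathcal E(c)=\prod\operatorname{Hom}_k\Big(\bigotimes_{e\text{ input}}A_e,\bigotimes_{e\text{ output}}A_e\Big)\otimes L(c),\qquad L(c)=\det(\mathbb Z^{\mathrm{out}(c)})^{\otimes d}\otimes\det(\mathbb Z)^{\otimes -d}.$$
The product runs over labellings of the corners by objects of $A$. The complex $A_e$ consists of morphisms from the label on the left of the directed leg $e$ to the label on its right. The line $\det\mathbb Z^n$ has degree $n$.

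Let $\Gamma$ be a connected directed graph with vertex profiles $c_v$ and the same outgoing legs as $c$. The complex $\mathbb Z^{\rm edges}\to\mathbb Z^{\rm vertices}$ gives a canonical isomorphism
$$\bigotimes_vL(c_v)\cong L(c)\otimes\det(H_1\Gamma)^{\otimes d},\tag{1}$$
compatible with contracting subtrees. For trees, this defines the composition in $\mathcal E$.

Composition in $A$ is a map $\mu:\mathcal V_0\to\mathcal E$. Let $\bar{\mathcal E}$ be the reduced dioperad obtained from $\mathcal E$ by replacing its weight zero part with $\mathcal V_0$, acting through $\mu$.

### 2.2. Operads and modules

Choosing a root leg turns $\mathcal Q$ into a nonsymmetric operad $U\mathcal Q$ with colours $\mathsf i,\mathsf o$. The component $U\mathcal Q(w;x)$ has non-root legs spelling the word $w$, and a root that can be grafted onto a leg of colour $x$. Thus the root is an output if $x=\mathsf i$, and an input if $x=\mathsf o$.

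Throughout, *operad* means an operad with these signatures: $w$ is nonempty, and contains $\mathsf o$ if $x=\mathsf o$. An operad is reduced if its weight zero part is $U\mathcal V_0$. Put $\mathcal S=U\mathcal V$. It is a nonunital version of the operad of Smith ideals [Hov].

For a reduced operad $\mathcal O$, let $\mathcal T_{\mathcal O}$ be the dg category of profiles with
$$\mathcal T_{\mathcal O}(c,c')=\bigoplus\ \bigotimes_{e\in c}\mathcal O(w_e;\text{colour of }e).$$
The sum runs over injections from the corners of $c$ to those of $c'$ that preserve the cyclic order. Such an injection cuts $c'$ into words $w_e$. Let $\mathcal T^+_{\mathcal O}$ be the same category with the one-leg profile $\mathsf o$ added.

Modules over these categories are covariant dg functors. Grafting makes $\mathcal Q$ a $\mathcal T_{U\mathcal Q}$-module, and makes $\mathcal E$ a $\mathcal T^+_{U\bar{\mathcal E}}$-module. For $\mathcal O=\mathcal S$, the two dg categories are linearizations of ordinary categories $\mathcal T\subset\mathcal T^+$.

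No morphism lowers weight. The full subcategories $\mathcal T_\ell\subset\mathcal T_\ell^+$ of profiles with $\ell$ outputs do not depend on $\mathcal O$, and they coincide for $\ell\ge2$. Recording the corners in each angle gives
$$\mathcal T^+_\ell\simeq\Delta_{\rm inj}^{\ell}\rtimes\mathbb Z/\ell .$$

For a module $M$, define the product totalizations
$$C_\ell(M)=\operatorname{Tot}M(\mathsf o\,\mathsf i^{p_1}\mathsf o\,\mathsf i^{p_2}\cdots\mathsf o\,\mathsf i^{p_\ell}),\qquad
C'_\ell(M)=\operatorname{Tot}M(\mathsf o\,\mathsf i^{p_0}\,\underline{\mathsf i}\,\mathsf i^{p_1}\mathsf o\,\mathsf i^{p_2}\cdots\mathsf o\,\mathsf i^{p_\ell}).$$
Here $\underline{\mathsf i}$ is a marked input, and the cofaces graft a binary product onto one leg. These complexes are limits over powers of $\Delta_{\rm inj}$. Up to the shift $L$, the complex $C_\ell(\mathcal E)$ is the higher Hochschild complex with $\ell$ outputs.

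### 2.3. Homotopy theory

Consider three categories: reduced dioperads, reduced operads, and pairs $(\mathcal O,M)$ of a reduced operad and a $\mathcal T_{\mathcal O}$-module. Each is the category of algebras in complexes over a coloured symmetric operad in sets, whose operations are planar trees.

A planar tree has no nontrivial automorphism fixing its legs. So the symmetric groups act freely on these operations. For the same reason, freely adjoining a contractible complex adds only direct summands that are tensor products with a contractible factor.

Hinich's admissibility criterion and rectification theorem [Hi, §2 and Theorem 4.1.1] therefore apply. They give model structures in which weak equivalences are quasi-isomorphisms and fibrations are surjections. They also identify the associated $\infty$-categories $\mathsf{Di},\mathsf{Op},\mathsf{Mod}$ with $\infty$-categories of algebras in $D(\mathbb Z)$.

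In particular, sifted colimits are computed on underlying complexes, and every object is a sifted colimit of free objects [Lu, §§3.2.3, 4.7.3]. As usual, restriction of modules makes $\mathsf{Mod}\to\mathsf{Op}$ a cartesian fibration. Its fibre over a $\mathbb Z$-flat $\mathcal O$ is the derived category of $\mathcal T_{\mathcal O}$-modules. The same statements hold with $\mathcal T^+_{\mathcal O}$.

**Definition 2.1.** $\mathrm{preCY}_d(A)=\operatorname{Map}_{\mathsf{Di}}(\mathcal V,\bar{\mathcal E})$.

We will use the following standard observation.

**(Aff)** Consider a cell extension in which the differential of the new generators is affine-linear in the new generators. Extensions of a given map $f$ are the solutions of an equation $Dy=\omega$ in a complex $K_f$, where $\omega$ is a cycle. Applying this to a simplicial frame of the target shows that the space of extensions is empty if $[\omega]\neq0$, and is equivalent to $|K_f|$ otherwise.

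### 2.4. Comparison with the usual definition

Let $\mathcal V_\infty$ be the planar dioperad governing strict pre-Calabi–Yau algebras. It has one generator $g_c$ of degree $|c|+\ell(c)-4$ for each profile $c\ne\mathsf{oi}$, where $|c|$ is the number of legs. The group $\operatorname{Aut}(c)$ acts on $g_c$ by a sign, which is trivial if $c$ has no inputs. The differential of $g_c$ is the signed sum of all two-vertex trees.

Poirier and Tradler [PT1, Theorem 3.10; PT2] showed that the trees spanning $\mathcal V_\infty(c)$ index the cells of a polyhedral subdivision of a ball, with faces given by edge expansion. The differential has coefficients $\pm1$ exactly on the incidences of these cells. So $\mathcal V_\infty(c)$ is the integral cellular chain complex, and $\mathcal V_\infty\to\mathcal V$ is a quasi-isomorphism over $\mathbb Z$.

Let $\mathcal W$ be the quotient of $\mathcal V_\infty$ in which the weight zero part, the $A_\infty$ operad, is collapsed to $\mathcal V_0$. Strict pre-Calabi–Yau structures are the maps $\mathcal W\to\bar{\mathcal E}$; see [PT2] and [ET, §2].

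**(Fil)** Filter trees first by the number of vertices of positive weight, and then by the total valence of those vertices. For a given profile this filtration is finite, and only the $A_\infty$ differential survives in the associated graded. Hence $\mathcal V_\infty\to\mathcal W$ is a quasi-isomorphism.

Rooted profiles have no automorphisms. Therefore
$$\mathcal P:=U\mathcal W\longrightarrow\mathcal S$$
is a cofibrant resolution, with one generator $g(w;x)$ for each signature of positive weight.

**Proposition 2.2.**

1. *If $\mathbb Q\subset k$, then $\mathrm{preCY}_d(A)$ is weakly equivalent to the Maurer–Cartan simplicial set of [KTV2].*
2. *For a $\mathcal T_\ell$-module $N$ with $\ell\ge2$, the square-zero extension $\mathcal V_0\oplus N$ satisfies*
$$\operatorname{Map}_{\mathsf{Di}}(\mathcal V,\mathcal V_0\oplus N)\simeq|C_\ell(N)^{h\mathbb Z/\ell}[4-2\ell]|.$$
3. *The space $\mathrm{preCY}_d(A)$ is the limit of a tower whose nonempty fibres at stage $\ell$ are $|C_\ell(\mathcal E)^{h\mathbb Z/\ell}[4-2\ell]|$.*

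*Proof.* (1) Over $\mathbb Q$ the generators of $\mathcal W$ are projective representations, so $\mathcal W\otimes\mathbb Q$ is cofibrant. Tensoring the target with polynomial forms on simplices gives a simplicial frame, and hence the Maurer–Cartan simplicial set. Normalizing cochains or completing the tensor product changes each weight by a quasi-isomorphism, so it does not change the homotopy type.

(2) We construct a cofibrant resolution $\widetilde{\mathcal W}\to\mathcal W$. Order profiles by weight and then by length. Suppose we have a surjective quasi-isomorphism $\widetilde{\mathcal W}_{<c}\to\mathcal W_{<c}$. Choose a free $\mathbb Z[\operatorname{Aut}c]$-resolution $X_c\to\mathbb Zg_c$. Lift the attaching map $X_c[-1]\to\mathcal W_{<c}(c)$ to $\widetilde{\mathcal W}_{<c}(c)$, and attach $X_c$.

Filter by the number of new vertices. The graded pieces are sums, over trees, of tensor products of complexes of free abelian groups. So the extended map is again a surjective quasi-isomorphism.

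Let $Q_\ell$ denote the part with $\ell$ outputs, modulo trees with more than one vertex of positive weight. Maps $\widetilde{\mathcal W}\to\mathcal V_0\oplus N$ are module maps $Q_\ell\widetilde{\mathcal W}\to N$. The module $Q_\ell\widetilde{\mathcal W}$ is cofibrant, and filtering by the profile of the generator shows that it is quasi-isomorphic to $Q_\ell\mathcal W$.

The complex $Q_\ell\mathcal W(c)$ is the tensor product, over the angles of $c$, of the chain complexes of the simplices spanned by their corners, shifted by $2\ell-4$. So $Q_\ell\widetilde{\mathcal W}$ resolves the constant module $\mathbb Z[2\ell-4]$. Finally, $\lim_{\mathcal T_\ell}N=C_\ell(N)^{h\mathbb Z/\ell}$.

(3) Adjoin the generators of $\widetilde{\mathcal W}$ one weight at a time, and apply (Aff) and the computation in (2). ∎

*Remark.* Working with dg rather than $A_\infty$-categories loses nothing over a field. For an $A_\infty$-category one takes the mapping space from $\mathcal V$ to $\mathcal E$ under the $A_\infty$ operad. A strictly unital $A_\infty$-category is connected to a dg category by a zigzag of surjective strict quasi-isomorphisms $g$ that are the identity on objects. For each $g$, the dioperad of pairs of operations intertwined by $g$ maps quasi-isomorphically to both endomorphism dioperads.

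## 3. Separating the cyclic symmetry

Put $G\mathcal Q=(U\mathcal Q,\mathcal Q)\in\mathsf{Mod}$.

**Proposition 3.1.** *The functor $G:\mathsf{Di}\to\mathsf{Mod}_{G\mathcal V_0/}$ is fully faithful.*

*Proof.* The functor $G$ preserves sifted colimits. So we may assume that the source $\mathcal Q$ is free on complexes $X_j$ of free abelian groups, placed at profiles $c_j$ with no symmetry imposed.

Then $\mathcal Q(c)=\bigoplus_TX(T)$, summed over directed planar trees $T$ with black and white vertices. Each black vertex is identified with some $c_j$. White vertices have weight zero and may be identities. Every edge joins a black vertex to a white one, and legs are attached to white vertices. The complex $X(T)$ is the tensor product of the $X_j$ over the black vertices.

The reduced operad $U\mathcal Q$ is free on copies $X_{j,e}$ of $X_j$, one for each root $e\in c_j$. Put
$$\widetilde M(c)=\bigoplus_TC_*(T)\otimes X(T),$$
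where $C_*(T)$ is the cellular chain complex of $T$ without its legs. Grafting includes $T$ in a larger tree, so $\widetilde M$ is a module. Trees are contractible, so $\widetilde M\to\mathcal Q$ is a quasi-isomorphism. The cells of the trees are of three kinds.

- The white vertices span the module induced from the $\mathcal T_1$-module $\mathcal V_0$. This induction is exact: a forest grafted onto an object of $\mathcal T_1$ factors uniquely into a morphism of $\mathcal T_1$ and a forest whose root vertices are identities.
- The black vertices span the free module on the $X_j$.
- The edges are free module cells $X_{j,e}[1]$. Such a cell joins the black generator $X_j$ to the result of grafting the operation $X_{j,e}$ onto $\mathrm{id}\in\mathcal V_0(\mathsf{oi})$.

Consequently, a map $G\mathcal Q\to G\mathcal Q'$ under $G\mathcal V_0$ consists of points $y_j$ and $y_{j,e}$ of $\operatorname{Map}(X_j,\mathcal Q'(c_j))$, together with a path from $y_j$ to each $y_{j,e}$. Keeping only the $y_j$ is an equivalence onto
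$$\prod_j\operatorname{Map}(X_j,\mathcal Q'(c_j))=\operatorname{Map}(\mathcal Q,\mathcal Q').$$
This equivalence is left inverse to the map induced by $G$. ∎

Put $\mathcal N=\operatorname{Map}_{\mathsf{Op}}(\mathcal S,U\bar{\mathcal E})$. The $\mathcal T$-module $\mathcal V$ is constant. So Proposition 3.1 identifies $\mathrm{preCY}_d(A)$ with the space of triples
$$f\in\mathcal N,\qquad\phi\in|\lim\nolimits_{\mathcal T}f^*\mathcal E|,\qquad\text{a path from }\phi|_{\mathcal T_1}\text{ to }\mu\text{ in }|\lim\nolimits_{\mathcal T_1}\mathcal E|.\tag{2}$$
Here we replaced the module $\bar{\mathcal E}$ by $\mathcal E$. This is allowed because they differ only in weight zero, and right Kan extension from $\mathcal T_1$ is extension by zero.

**Lemma 3.2.** *Let $N$ be a $\mathcal T$-module such that $C_\ell(N)$ and $C'_\ell(N)$ are acyclic for all $\ell\ge2$. Then $\lim_{\mathcal T}N\to\lim_{\mathcal T_1}N$ is an equivalence.*

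*Proof.* The module $N$ is the limit of its quotients of bounded weight, and the claim holds for modules supported in weight zero. So we may assume that $N$ is supported on a single $\mathcal T_\ell$ with $\ell\ge2$. Proposition 3.1 gives a fibre sequence over the trivial map:
$$|\lim\nolimits_{\mathcal T}N|\to\operatorname{Map}_{\mathsf{Di}}(\mathcal V,\mathcal V_0\oplus N)\to\operatorname{Map}_{\mathsf{Op}}(\mathcal P,U(\mathcal V_0\oplus N)).$$

The middle space is contractible by Proposition 2.2(2). The last space is $|K|$, where $K$ is the complex of values on the generators $g(w;x)$ of weight $\ell-1$. Separating $x=\mathsf i$ from $x=\mathsf o$ exhibits $K$ as an extension of shifts of $C_\ell(N)$ and $C'_\ell(N)$. So the last space is contractible too, and hence so is the first. Applying this to all shifts of $N$ gives $\lim_{\mathcal T}N\simeq0$. ∎

## 4. Rigidity of the operad map

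From now on $A$ is smooth. For a reduced operad $\mathcal O$, put
$$\mathrm{Biv}(\mathcal O)=\operatorname{Tot}_{p,q}\mathcal O(\mathsf i^p\mathsf o\,\mathsf i^q;\mathsf i).$$
The generators $g(\mathsf i^p\mathsf o\,\mathsf i^q;\mathsf i)$ form a universal $0$-cycle $\alpha_{\mathcal P}\in\mathrm{Biv}(\mathcal P)$. For $f\in\mathcal N$, we write $\alpha_f$ for its image in
$$\mathrm{Biv}(U\bar{\mathcal E})=C_2(\mathcal E)=\operatorname{Hom}_{A^e}(R,A^![d]).$$
In the last identification, the source $R$ corresponds to the $q$-angle. If $f$ comes from a pre-Calabi–Yau structure, then $\alpha_f$ is its term $m_{(2)}$.

A cycle in $C_2(\mathcal E)$ is a bilinear pairing on the perfect bimodule $A$, and rotation exchanges its two adjoints. These adjoints are dual to each other. So a cycle is nondegenerate if and only if its rotation is.

For a $\mathcal T^+_{\mathcal O}$-module $M$ and a $0$-cycle $\alpha\in\mathrm{Biv}(\mathcal O)$, there are chain maps, natural in $M$,
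$$C_1(M)\xrightarrow{s}C_1'(M)\xrightarrow{t_\alpha}C_2(M)\xrightarrow{s}C'_2(M)\xrightarrow{t_\alpha}\cdots.\tag{3}$$
The map $s$ lands in the components with $p_0=0$. It grafts the product of signature $(\mathsf o\underline{\mathsf i};\mathsf o)$ onto the first output, and is a chain map by associativity. The map $t_\alpha$ grafts $\alpha$ onto the marked input, and is a chain map because $\alpha$ is a cycle.

**Lemma 4.1.** *If $M=\mathcal E$ and $\alpha$ is nondegenerate, all maps in (3) are quasi-isomorphisms.*

*Proof.* We omit the shifts by $d$. Let
$$\Theta_j=\operatorname{Hom}_{(A^e)^{\otimes j}}(R^{\otimes j},A^{\otimes(j+1)}),$$
with one copy of $R$ between each two consecutive outputs. These are the multiduals of [Y]. They are bimodules through the outer actions, and $\Theta_0=A$, $\Theta_1=A^!$. We have
$$C_\ell(\mathcal E)=\operatorname{Hom}_{A^e}(R,\Theta_{\ell-1}),\qquad C'_\ell(\mathcal E)=\operatorname{Hom}_{A^e}(R\otimes_AR,\Theta_{\ell-1}).$$
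The map $s$ is induced by $R\otimes_AR\to A\otimes_AR=R$, a quasi-isomorphism of cofibrant bimodules. So $s$ is a quasi-isomorphism.

The composite $t_\alpha s$ is cup product with $\alpha$, followed by multiplication of the two adjacent outputs. It is therefore obtained by applying $\operatorname{RHom}_{A^e}(A,-)$ to
$$\Theta_{\ell-1}\simeq A\otimes^L_A\Theta_{\ell-1}\xrightarrow{\alpha\otimes1}\Theta_1\otimes^L_A\Theta_{\ell-1}\to\Theta_\ell .$$
The first arrow is an equivalence by nondegeneracy. The second would be an isomorphism with representable bimodules in place of the copies of $R$. Since $R$ is perfect, it is an equivalence. ∎

**Proposition 4.2.** *The map $f\mapsto\alpha_f$ is a weak equivalence $\mathcal N^{\rm nd}\to\mathrm{Iso}(A,A^![d])$.*

*Proof.* Let $\mathcal P^{(n)}\subset\mathcal P$ be generated by those $g(w;x)$ for which $w$ contains at most $n$ letters $\mathsf o$. This is not the weight filtration. The differential is
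$$dg(w;x)=\sum\pm\, g(w_1yw_3;x)\circ g(w_2;y),\qquad w=w_1w_2w_3,$$
where a weight zero symbol is the product if it is binary, and is zero otherwise. If $y=\mathsf o$, then $w_2$ contains an $\mathsf o$. So $\mathcal P^{(n)}$ is closed under $d$.

The operad $\mathcal P^{(1)}$ is freely generated by the cycle $\alpha_{\mathcal P}$. Hence $\operatorname{Map}(\mathcal P^{(1)},U\bar{\mathcal E})\simeq|C_2(\mathcal E)|$.

Let $n\ge2$, and let $w$ contain exactly $n$ letters $\mathsf o$. A term of $dg(w;x)$ involves a generator outside $\mathcal P^{(n-1)}$ only in two cases:

- the other factor has weight zero;
- the term is $g(\mathsf i^p\mathsf o\,\mathsf i^q;\mathsf i)\circ g(w_2;\mathsf o)$.

So (Aff) applies to $\mathcal P^{(n-1)}\subset\mathcal P^{(n)}$. With the terms of the first kind, the new generators with $x=\mathsf o$ give $C'_n(\mathcal E)$, and those with $x=\mathsf i$ give $C_{n+1}(\mathcal E)$, up to shifts. The terms of the second kind feed the non-root output of $\alpha_f$ into the marked input.

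Thus $K_f$ is a shift of the cone of $t_{\alpha'}:C'_n(\mathcal E)\to C_{n+1}(\mathcal E)$, where $\alpha'$ is the rotation of $\alpha_f$. By Lemma 4.1, it is acyclic when $\alpha_f$ is nondegenerate. Over the nondegenerate components, every stage of the tower is therefore an equivalence. Pass to the limit over $n$. ∎

## 5. Wheels

### 5.1. The construction

Let $u$ be a nonempty cyclic word in $\mathsf i$, and let $c$ be a profile, possibly with one leg. A *wheel* of type $(u,c)$ is a connected ribbon graph with one cycle and coloured edges. It is drawn in an annulus, with the cycle going round once, the legs $u$ on the inner boundary, and the legs $c$ on the outer boundary.

A vertex off the cycle is rooted by the edge leading towards the cycle. A vertex on the cycle is rooted by the next edge counterclockwise. Vertices can then be decorated by operations. A wheel is *mixed* if both colours occur on its cycle.

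Let $\mathrm{Wh}_{\mathcal O}(u,c)$ be the complex generated by mixed wheels decorated multilinearly by $\mathcal O$. The relations delete identities, and contract an edge by composing decorations whenever the result is still mixed.

If $\mathcal O$ is free as a graded operad, this complex has a basis of mixed wheels decorated by generators. If $\mathcal O$ is free as a graded reduced operad, it has a basis of mixed wheels in which generators alternate with weight zero vertices. These normal forms are indeed mixed, because a change of colour from $\mathsf o$ to $\mathsf i$ occurs only at a vertex of positive weight.

**Lemma 5.1.** *The functor $\mathrm{Wh}$ preserves weak equivalences between cofibrant reduced operads.*

*Proof.* By Ken Brown's lemma and passage to retracts, it suffices to treat the free adjunction of a sum $Y$ of contractible complexes to a cell operad. Filter by the multiset of old generators that occur, using their order of attachment. Only the differential of $Y$ survives in the associated graded. Wheels have no nontrivial automorphisms fixing their legs, so every new summand is a tensor product with a contractible factor. ∎

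For a cyclic word $u$, let $\Pi_u$ be the path category of the cyclic quiver whose vertices are its corners and whose arrows are its legs. Connes' category $\Lambda$ consists of the degree one functors between such categories. Let $\Lambda_{\rm inj}$ be the subcategory of functors that collapse no arrow. Grafting products onto the inner legs makes $\mathrm{Wh}_{\mathcal O}(-,c)$ a functor on $\Lambda_{\rm inj}$.

Let $A^\natural$ be the cyclic bar construction of $A$. Fix a cofibrant resolution $\tilde A\to A^\natural$ of $\mathbb Z[\Lambda_{\rm inj}^{\rm op}]$-modules. Define a $\mathcal T^+_{\mathcal O}$-module by
$$Z_{\mathcal O}(c)=\mathrm{Wh}_{\mathcal O}(-,c)\otimes_{\Lambda_{\rm inj}}\tilde A\,[-d].$$

For $\mathcal O=U\bar{\mathcal E}$, elements of $A$ travel along the rooting on an $\mathsf i$-edge and against it on an $\mathsf o$-edge. So a mixed wheel has no directed cycle. It can be evaluated by composing multilinear maps, with $A^\natural(u)$ fed into the inner legs. The orientation of the annulus trivializes $H_1$ in (1), which accounts for the shift by $d$. We obtain a module map $Z_{U\bar{\mathcal E}}\to\mathcal E$.

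Put $H=Z_{\mathcal P}$, regarded as a derived $\mathcal T^+$-module. Evaluation gives maps
$$z_f:H\to f^*\mathcal E\qquad(f\in\mathcal N).$$
They depend coherently on $f$. Indeed, by Lemma 5.1, $\mathcal O\mapsto(\mathcal O,Z_{\mathcal O})$ induces a section of the fibration of modules over $\mathsf{Op}$. Apply this section to maps from $\mathcal P$ to a cofibrant replacement of $U\bar{\mathcal E}$, and then evaluate.

### 5.2. Computation of $H$

Let $S_u$ be the realization of the cyclic set $\Lambda(-,u)$. It is $\mathbb T$ times a simplex [Lo, §7.1], so $u\mapsto S_u$ defines a map $\Lambda\to B\mathbb T$.

For a $\Lambda^{\rm op}_{\rm inj}$-module $X$, let $\|X\|$ be its semisimplicial chain complex. The inclusions of the simplices in the spaces $S_u$ give a natural map
$$\iota:\|X\|\to C_*(S_-)\otimes^L_{\Lambda_{\rm inj}}X .$$

**Lemma 5.2.**

1. *There is a $\mathbb T$-equivariant equivalence $C_*(S_-)\otimes^L_{\Lambda_{\rm inj}}A^\natural\simeq HH(A)$. Its inverse on underlying complexes is $\iota$.*
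2. *The map from the nerve of $\mathcal T$ to $B\mathbb T$ has acyclic fibre. The nerves of $\mathcal T_1$ and $\mathcal T_1^+$ are contractible.*

*Proof.* (1) The left side is the realization of the cyclic module obtained from $A^\natural$ by freely adding degeneracies. This module maps to $A^\natural$. Its normalized chains form the usual two-column complex with differentials $b$ and $b'$. The $b'$ column is acyclic because $A$ is unital, and $\iota$ is the inclusion of the $b$ column.

(2) For $\Lambda_{\rm inj}$ in place of $\mathcal T$, the fibre is $\operatorname{hocolim}_uS_u$. It is acyclic by (1) with $A=k=\mathbb Z$.

The inclusion $\Lambda^{\ge2}_{\rm inj}\subset\Lambda_{\rm inj}$ of words of length at least two is a homotopy equivalence by Quillen's Theorem A. The comma category under $u$ has an initial object if $u$ has length at least two. If $u$ has length one, it is the contractible category $\Delta_{\rm inj}$.

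The forgetful functor $\mathcal T\to\Lambda^{\ge2}_{\rm inj}$ has a right adjoint, which colours every leg $\mathsf o$. So it is a homotopy equivalence too.

Finally, $\mathcal T_1^+=\Delta_{\rm inj}$, and $\mathcal T_1$ is obtained by omitting $[0]$. Both are contracted by the natural maps $[n]\to[n]\star[1]\leftarrow[1]$. ∎

**Proposition 5.3.** *Naturally in $u$ and $c$,*
$$\mathrm{Wh}_{\mathcal P}(u,c)\simeq C_*\big((S_u\times S_c)_{h\mathbb T}\big).$$

*Proof.* Let $\mathcal S_\infty=U\mathcal V_\infty$, which is free as a graded operad. A mixed wheel has a vertex of positive weight on its cycle, so its weight zero vertices form a forest. Thus (Fil) shows that $\mathrm{Wh}_{\mathcal S_\infty}\to\mathrm{Wh}_{\mathcal P}$ is a quasi-isomorphism.

For $\mathcal O=\mathcal S_\infty$ or $\mathcal S$, define a dg category $\mathcal D_{\mathcal O}$. An object $(a,b,x)$ consists of a corner of $u$, a corner of $c$ and a colour. The morphisms are
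$$\mathcal D_{\mathcal O}\big((a,b,x),(a',b',y)\big)=\bigoplus_{v\in\Pi_u(a,a')}\ \bigoplus_{w\in\Pi_c(b,b')}\mathcal O(\bar v\,x\,w;y),$$
where $\bar v$ is the word $v$ reversed. Composition is grafting at the middle letter.

Write $\mathcal D=\mathcal D_{\mathcal S_\infty}$. It is quasi-isomorphic to $\mathcal D_{\mathcal S}$. As a graded category it is free, on the trees whose middle leaf is attached to the root vertex. Let $\mathcal D^x$ be its quotient by the ideal generated by the objects of colour different from $x$. This is again free as a graded category.

Let $CC$ denote the cyclic homology complex, and let $(-)_\natural$ denote endomorphisms modulo commutators. In both, *keep only the summand of winding number one in $u$ and one in $c$*. Then $\mathcal D_\natural$ has a basis of all wheels, and $\mathcal D^x_\natural$ has a basis of those whose cycle has colour $x$. So there is an exact sequence
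$$0\to\mathrm{Wh}_{\mathcal S_\infty}(u,c)\to\mathcal D_\natural\to\mathcal D^{\mathsf i}_\natural\oplus\mathcal D^{\mathsf o}_\natural\to0.\tag{4}$$

For each of $\mathcal D,\mathcal D^{\mathsf i},\mathcal D^{\mathsf o}$, the map $CC\to(-)_\natural$ is a quasi-isomorphism. To see this, filter by the number of generators, which reduces to the case of zero differential. The cyclic homology of a free category in length $r\geq 1$ is the homology of $\mathbb Z/r$ with coefficients in the span of closed paths of length $r$ [Lo, §3.1]. A path of winding number one is not periodic, so this action is free.

Let $\Pi=\mathbb Z[\Pi_u\times\Pi_c]$, and let $J$ be the ideal spanned by the pairs $(v,w)$ such that $w$ contains $\mathsf o$. In $\mathcal D_{\mathcal S}$, the morphisms from colour $\mathsf i$ to colour $\mathsf o$ form $J$. For the other three pairs of colours they form $\Pi$.

Let $e$ be the sum of the identities of the objects of colour different from $x$. Cutting paths at their visits to these objects shows that $e\mathcal D$ is semifree over $e\mathcal De$ and that
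$$\mathcal De\mathcal D=\mathcal De\otimes_{e\mathcal De}e\mathcal D .$$
So $\mathcal D^x$ is the derived quotient, and it can be computed in $\mathcal D_{\mathcal S}$. There it is the cone of $J\otimes_\Pi^L\Pi\to\Pi$ or of $\Pi\otimes^L_\Pi J\to\Pi$. Hence $\mathcal D^x\simeq\Pi/J$ for both colours.

A closed path of winding number one in $c$ passes through an output. So $CC(\Pi/J)=0$, and $CC(\mathcal D^x)\simeq\mathcal D^x_\natural$ is acyclic. By (4), $\mathrm{Wh}_{\mathcal S_\infty}\to\mathcal D_\natural$ is a quasi-isomorphism.

Keller's localization theorem [K] says that a full dg subcategory and its derived quotient give an exact triangle of cyclic complexes. Apply it to the objects of colour $\mathsf i$, whose quotient is $\mathcal D^{\mathsf o}$. It shows that $CC(\Pi)\to CC(\mathcal D_{\mathcal S})$ is a quasi-isomorphism. We have obtained quasi-isomorphisms
$$\mathrm{Wh}_{\mathcal P}\leftarrow\mathrm{Wh}_{\mathcal S_\infty}\to\mathcal D_\natural\leftarrow CC(\mathcal D)\to CC(\mathcal D_{\mathcal S})\leftarrow CC(\Pi).$$

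In winding number $(1,1)$, each leg of $u$ and $c$ occurs exactly once. So grafting acts on all these complexes, and all the maps commute with it. Finally, this part of the cyclic nerve of $\Pi_u\times\Pi_c$ is $\Lambda(-,u)\times\Lambda(-,c)$. Its cyclic complex computes the chains on $(S_u\times S_c)_{h\mathbb T}$ [Lo, §7.2; Hoy]. ∎

Combining Proposition 5.3 with Lemma 5.2(1) gives
$$H(c)\simeq\big(C_*(S_c)\otimes HH(A)\big)_{h\mathbb T}[-d].\tag{5}$$
Thus $H$ is the pullback to $\mathcal T^+$ of the local system $HH(A)[-d]$ on $B\mathbb T$. By Lemma 5.2(2),
$$\lim\nolimits_{\mathcal T}H\simeq CC^-(A)[-d],\qquad\lim\nolimits_{\mathcal T_1}H\simeq C_1(H)\simeq HH(A)[-d],\tag{6}$$
and restriction is $\lambda\mapsto\lambda_0$.

### 5.3. The map $z_f$ in weight zero

**Lemma 5.4.** *After possibly multiplying the equivalence (5) by $-1$, the map*
$$C_1(z_f):HH(A)[-d]\to C_1(\mathcal E)=\operatorname{Hom}_{A^e}(R,A)$$
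*is homotopic to $\lambda_0\mapsto\lambda_0^\sharp\circ\alpha_f$, coherently in $f\in\mathcal N$.*

*Proof.* We use the bubble diagram of [KTV2, §2.1]. Given $\alpha^{p,q}\in\mathcal O(\mathsf i^p\mathsf o\,\mathsf i^q;\mathsf i)$, form a mixed wheel with two vertices. One is $\alpha^{p,q}$, with $p$ inner legs and $q$ outer legs. The other is the product of signature $(\mathsf{iio};\mathsf o)$. Its arguments are one more inner leg, the root of $\alpha^{p,q}$, and an outer output leg. Its root is grafted onto the letter $\mathsf o$ of $\alpha^{p,q}$.

A binary product between the two vertices can be absorbed into the second vertex. It follows that the construction commutes with all cofaces in $p$ and $q$. It therefore defines a chain map, natural in $\mathcal O$,
$$\beta_{\mathcal O}:\mathrm{Biv}(\mathcal O)\otimes\|\tilde A\|[-d]\to C_1(Z_{\mathcal O}).$$

Evaluated in $\mathcal E$, it sends $\alpha\otimes a_0[a_1|\dots|a_p]$ to the cochain $(b_1,\dots,b_q)\mapsto\alpha'a_0\alpha''$, where
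$$\alpha(a_1,\dots,a_p;b_1,\dots,b_q)=\alpha'\otimes\alpha'' .$$
This is exactly $\lambda_0^\sharp\circ\alpha$. By naturality of $\beta$, it remains to show that $\beta_{\mathcal P}(\alpha_{\mathcal P}\otimes-)$ is, up to sign, the identification in (6).

Projection to $q=0$ is an equivalence $C_1(H)\to H(\mathsf o)$. For $c=\mathsf o$, Proposition 5.3 reads $\mathrm{Wh}_{\mathcal P}(u,\mathsf o)\simeq C_*(S_u)$. Both our map and $\iota$ are induced by $0$-cycles in $\operatorname{Tot}_p\mathrm{Wh}_{\mathcal P}(\mathsf i^{p+1},\mathsf o)$.

All cofaces here are quasi-isomorphisms, so the group $H_0$ of this totalization is $H_0(\mathbb T)=\mathbb Z$, detected at $p=0$. The cycle inducing $\iota$ is a generator. The map $\mathcal P\to\mathcal S$ gives a chain map $\mathrm{Wh}_{\mathcal P}(\mathsf i,\mathsf o)\to\mathbb Z$ by multiplying decorations, and it sends the bubble to $1$. So our cycle is a generator too. ∎

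## 6. Proof of Theorem A

Let $f\in\mathcal N^{\rm nd}$. The module map $z_f$ intertwines the sequences (3) for $(H,\alpha_{\mathcal P})$ and $(\mathcal E,\alpha_f)$.

For $\mathcal E$, all maps in (3) are quasi-isomorphisms by Lemma 4.1. The same holds for $H$. Indeed, $H$ is locally constant, so each totalization projects quasi-isomorphically onto its component with all $p_j=0$. On these components, $s$ and $t_{\alpha_{\mathcal P}}$ act by morphisms of $\mathcal T^+$.

The map $C_1(z_f)$ is also a quasi-isomorphism. By Lemma 5.4, it is the composite
$$A\otimes^L_{A^e}A[-d]\to A\otimes^L_{A^e}A^!\to\operatorname{RHom}_{A^e}(A,A).$$
The first arrow is induced by the rotation of $\alpha_f$, which is nondegenerate. The second is an equivalence by smoothness.

By induction along (3), $z_f$ is a quasi-isomorphism on every $C_\ell$ and every $C'_\ell$. Lemma 3.2, applied to the cone of $z_f$, shows that the square
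$$\begin{array}{ccc}
\lim_{\mathcal T}H&\longrightarrow&\lim_{\mathcal T}f^*\mathcal E\\
\downarrow&&\downarrow\\
\lim_{\mathcal T_1}H&\longrightarrow&\lim_{\mathcal T_1}\mathcal E
\end{array}\tag{7}$$
is cartesian.

Let $1\in C_1(\mathcal E)=\lim_{\mathcal T_1^+}\mathcal E$ be the unit cochain. It represents the identity of the bimodule $A$, and its restriction to $\mathcal T_1$ is $\mu$. Let $\mathcal X$ be the space of triples
$$f\in\mathcal N^{\rm nd},\qquad\lambda\in|CC^-(A)[-d]|,\qquad\text{a path }\gamma\text{ from }C_1(z_f)(\lambda_0)\text{ to }1 .$$
We show that $\mathcal X$ is equivalent to both spaces in the theorem.

**The pre-Calabi–Yau side.** By (2) and (6), the assignment
$$(f,\lambda,\gamma)\mapsto(f,z_f\lambda,\gamma|_{\mathcal T_1})$$
is a map $\mathcal X\to\mathrm{preCY}_d(A)^{\rm nd}$ over $\mathcal N^{\rm nd}$. Fix $f$. Since $C_1(z_f)$ is an equivalence, $1$ has a preimage $\nu$, unique up to contractible choice.

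The fibre of $\mathcal X$ over $f$ is then the fibre over $\nu$ of the left vertical map in (7), after applying $|-|$. The fibre of $\mathrm{preCY}_d(A)$ over $f$ is the fibre over $\mu$ of the right vertical map. These are equivalent because (7) is cartesian. Hence $\mathcal X\simeq\mathrm{preCY}_d(A)^{\rm nd}$.

**The Calabi–Yau side.** By Proposition 4.2 and Lemma 5.4, $\mathcal X$ is equivalent to the space of triples
$$\alpha\in\mathrm{Iso}(A,A^![d]),\qquad\lambda\in|CC^-(A)[-d]|,\qquad\text{a path from }\lambda_0^\sharp\circ\alpha\text{ to }\mathrm{id}_A .$$
Its fibre over $\lambda$ is empty if $\lambda_0^\sharp$ is not an equivalence, and contractible otherwise. Hence $\mathcal X\simeq\mathrm{CY}_d(A)$.

These two equivalences define $\mathcal L$. The path in the last description makes the square in Theorem A commute. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B(1).** Write $A\otimes A=k[y^{\pm1},z^{\pm1}]$. For degree reasons, $m_{(2)}$ has only two components, $m^{1,0},m^{0,1}:A\to A\otimes A$. Put $a=m^{1,0}(x)$ and $b=m^{0,1}(x)$.

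The cocycle equation with $x$ in each angle reads $(y-z)a=\pm(y-z)b$, so $a=\pm b$. Strict invariance gives $b(y,z)=\pm a(z,y)$. Thus $a=\sum a_{ij}y^iz^j$ is symmetric or antisymmetric.

The coefficient of $x$ in $a(x,x)$ is $\sum_{i+j=1}a_{ij}$. Pairing $(i,j)$ with $(j,i)$ shows that it lies in $2k$. On the other hand, $\lambda_0^\sharp\circ m_{(2)}$ is the element $\pm x^{-1}a(x,x)$ of $HH^0(A)=A$. If this element is $1$, then $1\in2k$. ∎

So the factors $\tfrac12$ in the circle example of [KTV2] are unavoidable for strict structures.

**Proof of Theorem B(2).** We have $\pi_0\mathrm{CY}_0(A)=\mathbb F_p[[uv]]^\times$, where $u$ is the cyclic variable. This set is uncountable. A normalized cochain on $A=k$ has no inputs, so each $m_{(\ell)}$ is an element of $\mathbb F_p\,v^{\ell-2}$.

Let $m$ be such a strict structure, and put $f=Um$ and $\lambda=\mathcal L(m)$. By §6, $z_f\lambda\simeq m$ as module maps. Restrict this homotopy to $B\operatorname{Aut}(\mathsf o^p)=B\mathbb Z/p\subset\mathcal T$.

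For $A=k$, the projection $C_p(\mathcal E)\to\mathcal E(\mathsf o^p)$ is an equivalence. So $z_f:H(\mathsf o^p)\to\mathcal E(\mathsf o^p)$ is an equivalence. A wheel with $p$ outputs has total weight $p$. Hence both this map and $m:\mathcal W(\mathsf o^p)\to\mathcal E(\mathsf o^p)$ depend only on $m_{(2)},\dots,m_{(p+1)}$.

The image of $\lambda$ in $\pi_0k^{h\mathbb Z/p}$ therefore takes at most $p^p$ values. The restriction $H^*(B\mathbb T;\mathbb F_p)\to H^*(B\mathbb Z/p;\mathbb F_p)$ is injective, so the same bound holds for the class of $\lambda$. ∎

**Proof of Corollary C.** (1) The algebra $A=C_*(\Omega M;\mathbb Z)$ is smooth because $M$ has the homotopy type of a finite complex. By Goodwillie's equivalence [G], constant loops give a map
$$C_*(M)\to C_*(LM)^{h\mathbb T}\simeq CC^-(A).$$
The image of the fundamental class is nondegenerate over every field, by Poincaré duality with local coefficients [BD, §5.1]. A complex of abelian groups is acyclic if its derived tensor products with $\mathbb Q$ and with every $\mathbb F_p$ are acyclic. So the class is nondegenerate over $\mathbb Z$, and Theorem A applies.

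(2) If $A\simeq A^![d]$, then $HH_j(A)\cong HH^{d-j}(A)=0$ for $j>d$. Hence $|CC^-(A)[-d]|\to|HH(A)[-d]|$ is an equivalence. So the right vertical map in Theorem A is an equivalence, and therefore so is the left one.

(3) The automorphism group of a profile with $\ell$ outputs has order dividing $\ell$. So the subdioperad of $\mathcal W[1/n!]$ generated by the $g_c$ with $\ell(c)\le n$ is cofibrant over $\mathbb Z[1/n!]$. Its inclusion lifts to $\widetilde{\mathcal W}[1/n!]$. Compose this lift with the structure supplied by Theorem A. ∎

## References

- [BD] C. Brav, T. Dyckerhoff, *Relative Calabi–Yau structures*, arXiv:1606.00619.
- [ET] C. Emprin, A. Takeda, *Properadic coformality of spheres*, arXiv:2503.04297.
- [G] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).
- [Hi] V. Hinich, *Rectification of algebras and modules*, arXiv:1311.4130.
- [Hov] M. Hovey, *Smith ideals of structured ring spectra*, preprint, 2014.
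- [Hoy] M. Hoyois, *The fixed points of the circle action on Hochschild homology*, preprint, 2015.
- [K] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998).
- [KTV1] M. Kontsevich, A. Takeda, Y. Vlassopoulos, *Pre-Calabi–Yau algebras and topological quantum field theories*, Eur. J. Math. 11 (2025), article 15.
- [KTV2] M. Kontsevich, A. Takeda, Y. Vlassopoulos, *Smooth Calabi–Yau structures and the noncommutative Legendre transform*, arXiv:2301.01567.
- [Lo] J.-L. Loday, *Cyclic Homology*, Springer.
- [Lu] J. Lurie, *Higher Algebra*.
- [P] J. P. Pridham, *Shifted bisymplectic and double Poisson structures on non-commutative derived prestacks*, arXiv:2008.11698.
- [PT1] K. Poirier, T. Tradler, *The combinatorics of directed planar trees*, arXiv:1704.05557.
- [PT2] K. Poirier, T. Tradler, *Koszuality of the $\mathcal V^{(d)}$ dioperad*, arXiv:1712.04975.
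- [S] J. Steinebrunner, *2-dimensional TFTs via modular $\infty$-operads*, arXiv:2506.22104.
- [W] T. Willwacher, *Cyclic operads through modules*, preprint, 2024.
- [Y] W.-K. Yeung, *Pre-Calabi–Yau structures and moduli of representations*, arXiv:1802.05398.
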